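\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of measure-valued versus strong uniqueness]
{A short proof of measure-valued versus strong uniqueness for polyconvex
adiabatic thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyconvexity; Thermoelasticity; Measure-valued solutions;
Relative entropy; G\aa rding inequality}
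\subjclass[2020]{35Q74 (primary), 35A02, 35L65, 74B20, 74H25 (secondary)}

\begin{abstract}
Christoforou, Galanopoulou and Tzavaras showed that a dissipative
measure-valued solution of polyconvex adiabatic thermoelasticity coincides
with a Lipschitz solution having the same data. We give a short proof under
weaker growth conditions. It uses neither the augmented symmetrizable system
nor the transport identities for the minors. The classical relative entropy
differs from a coercive one by minors of the gradient of the relative
displacement, and one integration by parts shows that these are of lower order.
\end{abstract}

\maketitle

\section{Introduction}

Measure-valued solutions of conservation laws \cite{DiP85} record the
oscillations of an approximating sequence and can be constructed for all times.
A basic test of such a weak notion is that it should return the classical
solution for as long as the latter exists. The usual tool for this test is the
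relative entropy method of Dafermos \cite{Daf79} and DiPerna \cite{DiP79}; see
\cite{BDS11,DST12,CT18} for its use with measure-valued solutions. The method
relies on convexity, which is too restrictive an assumption in elasticity.

In this article we give a short proof of the uniqueness theorem of
Christoforou, Galanopoulou and Tzavaras \cite[Theorems 5.1 and 5.2]{CGT19},
where convexity is replaced by polyconvexity. The equations of adiabatic
thermoelasticity are
\begin{equation}\label{sys}
\partial_tF=\nabla v,\qquad
\partial_tv=\dv\Sigma,\qquad
\partial_tE=\dv(\Sigma^Tv)+r,
\end{equation}
posed on $Q_T=\T^3\times[0,T)$ with $T<\infty$. The unknown
$U=(F,v,\theta)$ consists of the deformation gradient, the velocity and the
temperature. The total energy is $E=\frac12|v|^2+e$, and $r=r(x,t)$ is a given
heat supply. Classical solutions also satisfy the entropy identity
\begin{equation}\label{ent}
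\partial_t\eta=\frac r\theta .
\end{equation}
A free energy $\psi(F,\theta)$ determines the stress, the entropy and the
internal energy through
\begin{equation}\label{const}
\Sigma=\psi_F,\qquad \eta=-\psi_\theta,\qquad e=\psi+\theta\eta .
\end{equation}
Polyconvexity means that
\begin{equation}\label{poly}
\psi(F,\theta)=\hat\psi(\Phi(F),\theta),\qquad
\Phi(F)=(F,\cof F,\det F)\in\R^{19},
\end{equation}
for a function $\hat\psi(\xi,\theta)$ with
\begin{equation}\label{conv}
\hat\psi_{\xi\xi}>0,\qquad \hat\psi_{\theta\theta}<0
\qquad\text{on }\R^{19}\times(0,\infty).
\end{equation}

Two routes to uniqueness are known in this setting. The first, taken in
\cite{CGT18,CGT19} after the isothermal works \cite{Qin98,DST01,DST12}, adds
transport equations for $\cof F$ and $\det F$ to \eqref{sys}. This produces a
symmetrizable system with $23$ unknowns and a coercive relative entropy $I$.
The evolution of $I$ is computed, the result is rearranged by means of the
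Piola identity, and five remainder terms are estimated separately. The second
route keeps the classical relative entropy $J$, whose evolution is simple but
which has no sign, and restores coercivity by a G\aa rding inequality. It goes
back to Dafermos \cite{Daf86}, who needed small local oscillations. It was
carried out for quasiconvex energies by Koumatos and Spirito \cite{KS19} and,
in thermoelasticity, by Galanopoulou, Koumatos and Vikelis \cite{GKV21}. In
these two papers the G\aa rding inequality is the main work. It rests on
localization techniques from the calculus of variations, and it is transferred
to the Young measure through a generating sequence.

We follow the scheme of the second route, and our contribution is to observe
that polyconvexity removes its difficult step. If $u$ is the displacement of
the measure-valued solution relative to the classical one, then the averages of
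$J$ and $I$ are related by the exact formula
\[
\av{J}-\av{I}=A:\cof\nabla u+b\det\nabla u,
\]
with Lipschitz coefficients $A$ and $b$. The minors of $\nabla u$ are
divergences, so one integration by parts gives the G\aa rding inequality. Thus
only $J$ is differentiated in time, and only $I$ has to be coercive. The proof
needs no augmented system, no transport identities, no passage to conserved
variables, no localization and no generating sequence. It also dispenses with
two of the growth conditions in \cite{CGT19}.

Section \ref{sec2} contains the hypotheses, the definition of solutions and the
integration by parts for the minors. In Section \ref{sec3} we derive the
classical inequality for $J$. Section \ref{sec4} gives the two coercivity
estimates and the main result, Theorem \ref{main}. Appendix \ref{app} contains
an example which clarifies the hypotheses. Numbered references to
\cite{CGT19} are to its arXiv version of August 2018.

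\section{Dissipative measure-valued solutions}\label{sec2}

Fix $p\ge4$ and $\ell>1$, and put $m(F,\theta)=1+|F|^p+\theta^\ell$. We assume
the following, where $c$ and $C$ denote positive constants.
\begin{itemize}
\item[(H1)] The function $\hat\psi$ is $C^1$ on $\R^{19}\times[0,\infty)$. For
$\theta>0$ it is $C^2$, it satisfies \eqref{conv}, and the Hessian of $\psi$ is
locally Lipschitz.
\item[(H2)] $e\ge c\,m-C$, \ $|\Sigma|\le C\,m$, \ and $\eta/m\to0$ as
$m\to\infty$.
\end{itemize}

Let $\nu=(\nu_{x,t})_{(x,t)\in Q_T}$ be a weakly measurable family of
probability measures on $\R^{3\times3}\times\R^3\times[0,\infty)$. From now on
$(F,v,\theta)$ denotes the variable in this state space, and
\[
\av f(x,t)=\int f(x,t,F,v,\theta)\,d\nu_{x,t}(F,v,\theta).
\]
Integrals in $x$ are over $\T^3$, and $\|\cdot\|_q$ is the norm of
$L^q(\T^3)$. We set $r/\theta=0$ wherever $r=0$.

\begin{definition}\label{def}
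Let $r\in L^1(Q_T)$, and let $U^0$ be initial data whose total energy $E^0$ is
integrable. A dissipative measure-valued solution is a family $\nu$ as above,
together with a nonnegative Radon measure $\gamma$ on $Q_T$, with the following
properties. The functions $\av E$ and $\av{|r|/\theta}$ are locally integrable
on $Q_T$, and
\begin{equation}\label{minors}
\av{\Phi(F)}=\Phi(\av F)\qquad\text{a.e. in }Q_T .
\end{equation}
The relations
\begin{equation}\label{mv}
\partial_t\av F=\nabla\av v,\qquad
\partial_t\av v=\dv\av\Sigma,\qquad
\partial_t\av\eta\ge\av{\frac r\theta}
\end{equation}
hold weakly, for test functions in $C^1_c(Q_T)$ and with the initial values
given by $U^0$. Finally, for every $\varphi\in C^1_c([0,T))$,
\begin{equation}\label{energy}
\varphi(0)\int E^0\,dx
+\int_0^T\!\!\int\big(\varphi'\av E+\varphi\,r\big)\,dx\,dt
+\int_{Q_T}\varphi'\,d\gamma=0 .
\end{equation}
\end{definition}

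In \eqref{energy} let $\varphi$ be nonincreasing and tend to the indicator
function of $[0,t]$. Since $\gamma\ge0$, we obtain
\begin{equation}\label{enineq}
\int\av E(x,t)\,dx\le\int E^0\,dx+\int_0^t\!\!\int r\,dx\,ds
\qquad\text{for a.e. }t .
\end{equation}
By (H2), the averages $\av{m+|v|^2}$, $\av{|\Sigma|}$ and $\av{|\eta|}$
therefore belong to $L^\infty(0,T;L^1(\T^3))$.

The next lemma expresses the classical divergence structure of the minors; see
\cite{Ball77}.

\begin{lemma}\label{lem:div}
Let $A:\T^3\to\R^{3\times3}$ and $b:\T^3\to\R$ be Lipschitz. For every
$u\in W^{1,3}(\T^3;\R^3)$,
\[
\Big|\int\big(A:\cof\nabla u+b\det\nabla u\big)\,dx\Big|
\le C\big(\|\nabla A\|_\infty+\|\nabla b\|_\infty\big)
\int|u|\big(|\nabla u|+|\nabla u|^2\big)\,dx .
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $W^{1,3}$, so we may assume that $u$ is smooth.
Then, with summation over repeated indices,
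\[
(\cof\nabla u)_{i\alpha}
=\tfrac12\,\partial_\beta\big(\epsilon_{ijk}\epsilon_{\alpha\beta\sigma}\,
u_j\,\partial_\sigma u_k\big),\qquad
\det\nabla u=\tfrac13\,\partial_\alpha\big(u_i(\cof\nabla u)_{i\alpha}\big),
\]
and we integrate by parts.
\end{proof}

\begin{remark}\label{rem:comp}
We compare this setting with that of \cite{CGT19}.
\begin{enumerate}
\item Definition \ref{def} is \cite[Definition 2.1]{CGT19} for a Dirac initial
measure and no initial concentration, which is the case of the theorems there.
We have dropped the transport equations and the integrability requirements for
$\cof F$ and $\det F$. Relation \eqref{minors} is not displayed in that
definition, but it is used in \cite[Section 4]{CGT19} to derive the relative
entropy inequality. It holds for the viscosity limits considered there, by the
weak continuity of minors. Appendix \ref{app} shows that uniqueness fails
without it.

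\item The conditions in (H2) follow from \cite[(3.1), (3.3), (3.4)]{CGT19}. We
do not assume the bound $|\hat\psi_\xi|\le c|\hat\psi|$ of
\cite[(5.3)]{CGT19}, nor the two-sided bound on $\psi$ in
\cite[(3.2)]{CGT19}. The latter has to be removed in any case: it includes
$\psi\ge c\theta^\ell-c$ with $\ell>1$, which no function concave in $\theta$
can satisfy. Appendix \ref{app} shows that (H1) and (H2) can be met.

\item The regularity named in \cite{CGT19} is
$\hat\psi\in C^2(\R^{19}\times[0,\infty))$. The estimates
\cite[(5.5), (5.6)]{CGT19} also require the Taylor remainders of the first
derivatives of $\hat\psi$ to be quadratic. The Lipschitz condition in (H1)
makes this requirement explicit.
\end{enumerate}
\end{remark}

\section{The relative entropy inequality in the physical variables}\label{sec3}

Let $\bar U=(\bar F,\bar v,\bar\theta)\in W^{1,\infty}(Q_T)$ solve \eqref{sys}
and \eqref{ent}, with values in
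\[
\Gamma_{M,\delta}=\{|\bar F|\le M,\ |\bar v|\le M,\ \delta\le\bar\theta\le M\},
\qquad\delta>0 .
\]
A bar on a constitutive function means that it is evaluated at $\bar U$. Note
that $r=\bar\theta\,\partial_t\bar\eta$ is bounded. Let $(\nu,\gamma)$ be a
dissipative measure-valued solution with the same heat supply and with
$U^0=\bar U(\cdot,0)$.

Write $z=(F,\theta)$, so that $D\psi(z)=(\Sigma,-\eta)$. The classical relative
entropy is
\begin{equation}\label{J}
\begin{aligned}
J&=(E-\bar E)-\bar\Sigma:(F-\bar F)-\bar v\cdot(v-\bar v)
   -\bar\theta(\eta-\bar\eta)\\
 &=\tfrac12|v-\bar v|^2+e-\bar\theta\eta-\bar\psi-\bar\Sigma:(F-\bar F).
\end{aligned}
\end{equation}
We also set
\begin{equation}\label{K}
R=D\psi(z)-D\psi(\bar z)-D^2\psi(\bar z)(z-\bar z),\qquad
K=\partial_t\bar z\cdot R-\frac r\theta\,
\frac{(\theta-\bar\theta)^2}{\bar\theta}.
\end{equation}
The following computation is that of Dafermos \cite{Daf79}; see also
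\cite{CT18}. It involves no convexity.

\begin{lemma}\label{lem:rel}
For a.e. $t\in(0,T)$,
\begin{equation}\label{rel}
\int\av J(x,t)\,dx\le\int_0^t\!\!\int\av K\,dx\,ds .
\end{equation}
\end{lemma}

\begin{proof}
All the averages in \eqref{mv} are locally integrable, so by mollification we
may use Lipschitz test functions. Subtract from \eqref{mv} the corresponding
equations for $\bar U$. Test the three differences with $\varphi\bar\Sigma$,
$\varphi\bar v$ and $\varphi\bar\theta$, and let $\varphi\ge0$ tend to the
indicator function of $[0,t]$. The initial terms vanish, and for a.e. $t$ we
find
\begin{align*}
\int\bar\Sigma:\av{F-\bar F}dx
&=\int_0^t\!\!\int\Big(\partial_t\bar\Sigma:\av{F-\bar F}
  -\dv\bar\Sigma\cdot\av{v-\bar v}\Big)dx\,ds,\\
\int\bar v\cdot\av{v-\bar v}dx
&=\int_0^t\!\!\int\Big(\partial_t\bar v\cdot\av{v-\bar v}
  -\nabla\bar v:\av{\Sigma-\bar\Sigma}\Big)dx\,ds,\\
\int\bar\theta\av{\eta-\bar\eta}dx
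&\ge\int_0^t\!\!\int\Big(\partial_t\bar\theta\av{\eta-\bar\eta}
  -\av{\frac r\theta(\theta-\bar\theta)}\Big)dx\,ds,
\end{align*}
where the left-hand sides are taken at time $t$. Since $\bar U$ satisfies
\eqref{enineq} with equality, we also have $\int\av{E-\bar E}dx\le0$. Subtract
the three displayed relations from this inequality, and use
$\partial_t\bar v=\dv\bar\Sigma$ and $\nabla\bar v=\partial_t\bar F$. This
gives \eqref{rel} with $K$ replaced by
\begin{equation}\label{K2}
\partial_t\bar z\cdot\big(D\psi(z)-D\psi(\bar z)\big)
-\partial_t\bar\Sigma:(F-\bar F)+\frac r\theta(\theta-\bar\theta).
\end{equation}
By the chain rule, the symmetry of $D^2\psi$ and \eqref{ent},
\[
\partial_t\bar z\cdot D^2\psi(\bar z)(z-\bar z)
=\partial_t\bar\Sigma:(F-\bar F)-\frac r{\bar\theta}(\theta-\bar\theta).
\]
Hence \eqref{K2} equals $K$.
\end{proof}

\section{Uniqueness of Lipschitz solutions among measure-valued solutions}
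\label{sec4}

We keep the setting of Section \ref{sec3}. Constants may now depend on
$\hat\psi$, $T$, $M$, $\delta$ and the Lipschitz constant of $\bar U$. Put
$\bar G=\hat\psi_\xi(\Phi(\bar F),\bar\theta)$ and
\begin{equation}\label{I}
P=e-\bar\theta\eta-\bar\psi-\bar G\cdot\big(\Phi(F)-\Phi(\bar F)\big),
\qquad I=\tfrac12|v-\bar v|^2+P .
\end{equation}
The function $I$ is the relative entropy of \cite{CGT18,CGT19}. We need a
single pointwise estimate for it. The splitting in the proof is the one
familiar for the ballistic free energy of a fluid; see \cite{FN12}.

\begin{lemma}\label{lem:point}
For all $(\bar F,\bar v,\bar\theta)\in\Gamma_{M,\delta}$ and all
$z=(F,\theta)$ with $\theta\ge0$,
\begin{equation}\label{point}
|F-\bar F|^2+|F-\bar F|^4+\frac{(\theta-\bar\theta)^2}{1+\theta}+|R|\le CP .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{const},
\begin{align*}
P={}&\Big[\hat\psi(\Phi(F),\bar\theta)-\hat\psi(\Phi(\bar F),\bar\theta)
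      -\bar G\cdot\big(\Phi(F)-\Phi(\bar F)\big)\Big]\\
    &+\Big[\psi(F,\theta)+\psi_\theta(F,\theta)(\bar\theta-\theta)
      -\psi(F,\bar\theta)\Big].
\end{align*}
The first bracket is a strictly convex function minus its tangent plane. The
second is a tangent line minus a strictly concave function. Hence $P>0$ unless
$z=\bar z$.

Suppose that $|z-\bar z|\le\delta/2$. Taylor's formula for the two brackets
involves the second derivatives of $\hat\psi$ only on a fixed compact subset of
$\R^{19}\times(0,\infty)$. Since $|\Phi(F)-\Phi(\bar F)|\ge|F-\bar F|$, it
follows from \eqref{conv} that $P\ge c|z-\bar z|^2$. The left-hand side of
\eqref{point} is at most $C|z-\bar z|^2$, because $D^2\psi$ is locally
Lipschitz.

Suppose that $|z-\bar z|\ge\delta/2$. The left-hand side of \eqref{point} is at
most $Cm(z)$, by (H2) and $p\ge4$. The quotient $P/m$ is continuous and
positive on this closed set of pairs $(z,\bar z)$. As $|z|\to\infty$, both
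$\eta$ and $|\Phi(F)|\le C(1+|F|^3)$ are $o(m)$, so by (H2) the lower limit of
$P/m$ is positive, uniformly in $\bar z$. By compactness, $P\ge cm$ on the
whole set.
\end{proof}

Define the integrated relative entropy and the relative displacement by
\[
X(t)=\int\av I(x,t)\,dx,\qquad u(x,t)=\int_0^t\av{v-\bar v}(x,s)\,ds .
\]
Then $X\ge0$, and $X\in L^\infty(0,T)$ by \eqref{enineq} and (H2). The next
lemma is the G\aa rding inequality.

\begin{lemma}\label{lem:gard}
For a.e. $t\in(0,T)$,
\begin{equation}\label{gard}
X(t)\le2\int\av J(x,t)\,dx+C\|u(t)\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_t\av{F-\bar F}=\nabla\av{v-\bar v}$ with zero initial value.
Hence, for a.e. $t$,
\[
\nabla u=\av F-\bar F,
\]
and in particular $u(t)\in W^{1,p}(\T^3;\R^3)$. Lemma \ref{lem:point} and
Jensen's inequality give
\begin{equation}\label{jensen}
\int\big(|\nabla u|^2+|\nabla u|^4\big)\,dx\le CX .
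\end{equation}

By the chain rule, $\bar\Sigma:H=\bar G\cdot D\Phi(\bar F)H$ for every matrix
$H$. Comparing \eqref{J} with \eqref{I}, we get
\[
J-I=\bar G\cdot\Big(\Phi(F)-\Phi(\bar F)-D\Phi(\bar F)(F-\bar F)\Big).
\]
This is an affine function of $\Phi(F)$. By \eqref{minors}, its average is
obtained by substituting $\av F=\bar F+\nabla u$ for $F$. The cofactor is a
homogeneous quadratic map, and
$\det(\bar F+H)=\det\bar F+\cof\bar F:H+\bar F:\cof H+\det H$. Therefore
\[
\Phi(\bar F+H)-\Phi(\bar F)-D\Phi(\bar F)H
=\big(0,\ \cof H,\ \bar F:\cof H+\det H\big).
\]
Writing $\bar G=(\bar G_1,\bar G_2,\bar G_3)\in
\R^{3\times3}\times\R^{3\times3}\times\R$, we arrive at
\begin{equation}\label{key}
\av J-\av I=A:\cof\nabla u+b\det\nabla u,\qquad
A=\bar G_2+\bar G_3\bar F,\quad b=\bar G_3 .
\end{equation}
The coefficients $A$ and $b$ are $C^1$ functions of $\bar z$, so they are
Lipschitz on $Q_T$. Lemma \ref{lem:div}, the Cauchy--Schwarz inequality and
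\eqref{jensen} now yield
\[
\Big|X-\int\av J\,dx\Big|
\le C\int|u|\big(|\nabla u|+|\nabla u|^2\big)\,dx
\le C\|u\|_2\,X^{1/2}\le\tfrac12X+C\|u\|_2^2 ,
\]
which proves \eqref{gard}.
\end{proof}

We can now prove the main result. Case (a) with $r=0$ is
\cite[Theorem 5.1]{CGT19}, and case (b) is \cite[Theorem 5.2]{CGT19}, both
understood as in Remark \ref{rem:comp}.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)} with $p\ge4$ and $\ell>1$. Let
$\bar U\in W^{1,\infty}(Q_T)$ be a solution of \eqref{sys}, \eqref{ent} with
values in $\Gamma_{M,\delta}$. Let $(\nu,\gamma)$ be a dissipative
measure-valued solution with the same heat supply $r$ and the same initial
data. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $r\ge0$;
\item[(b)] there is $\underline\delta>0$ such that $\nu_{x,t}$ is supported in
$\{\theta\ge\underline\delta\}$ for a.e. $(x,t)$.
\end{itemize}
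Then $\nu_{x,t}=\delta_{\bar U(x,t)}$ for a.e. $(x,t)\in Q_T$, and $\gamma=0$.
In particular, $\av U=\bar U$ a.e.
\end{theorem}

\begin{proof}
Consider the term containing $r$ in \eqref{K}. In case (a) it is nonpositive.
In case (b) it is at most $C(\theta-\bar\theta)^2/(1+\theta)$ on the support of
$\nu$, with $C$ depending also on $\underline\delta$. In both cases
Lemma \ref{lem:point} gives $\av K\le C\av I$. Next, $|v-\bar v|^2\le2I$
implies
\[
\|u(t)\|_2^2\le t\int_0^t\!\!\int\av{|v-\bar v|^2}dx\,ds
\le2T\int_0^tX(s)\,ds .
\]
Combining these two bounds with \eqref{rel} and \eqref{gard}, we obtain
\[
X(t)\le C\int_0^tX(s)\,ds\qquad\text{for a.e. }t\in(0,T).
\]
By Gronwall's lemma, $X=0$ a.e. Since $I>0$ for $U\ne\bar U$, this forces
$\nu_{x,t}=\delta_{\bar U(x,t)}$ a.e. Then \eqref{energy} reduces to
$\int\varphi'\,d\gamma=0$ for all $\varphi\in C_c^1([0,T))$, and so $\gamma=0$.
\end{proof}

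\begin{remark}
The theorem remains true for $3<p<4$, where the energy no longer controls the
flux $(\cof F)^Tv$ in the transport equation for the determinant. Indeed,
\eqref{point} and \eqref{jensen} then hold with the exponent $3$ in place of
$4$. The only other change is in the last display of the proof of
Lemma \ref{lem:gard}. Young's inequality and the compactness of the embedding
$W^{1,3}\subset L^3$ give, for every $\varepsilon>0$,
\[
\int|u||\nabla u|^2\,dx
\le\varepsilon\|\nabla u\|_3^3+C_\varepsilon\|u\|_3^3
\le2\varepsilon\|\nabla u\|_3^3+C'_\varepsilon\|u\|_2^3 .
\]
Since $\|\nabla u\|_3^3\le CX$, and $\|u(t)\|_2$ is bounded on $(0,T)$ by
\eqref{enineq}, inequality \eqref{gard} follows as before.
\end{remark}

\appendix
\section{An example and the role of the minors relation}\label{app}

For $\xi=(F,Z,w)$, with the Frobenius norm on matrices, let
\[
\hat\psi(\xi,\theta)=|F|^4+|F|^2+|Z|^2-7\tr Z+\sqrt{1+w^2}-\theta^2 .
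\]
This function is smooth and satisfies \eqref{conv}. Moreover $\eta=2\theta$,
$e\ge|F|^4+\theta^2-C$ and $|\Sigma|\le C(1+|F|^3)$. Thus (H1) and (H2) hold
with $p=4$ and $\ell=2$.

Take $r=0$ and the constant solution $\bar U=(0,0,1)$. Let $B=\diag(1,1,0)$.
Then $\cof(\pm B)=\diag(0,0,1)$ and $\det(\pm B)=0$, so
\[
e(\pm B,1)-e(0,1)=4+2+1-7=0 .
\]
For $t>0$ put
\[
\nu_{x,t}=\tfrac12\delta_{(B,0,1)}+\tfrac12\delta_{(-B,0,1)},\qquad\gamma=0 .
\]
The averages of $F$, $v$, $\eta$ and $E$ equal their values at $\bar U$, and
$\av\Sigma$ is constant. Hence \eqref{mv} and \eqref{energy} hold with the
initial data $\bar U$. The transport equations for $\Phi(\av F)$ in
\cite[Definition 2.1]{CGT19} hold as well. However, $\nu\ne\delta_{\bar U}$.
The only requirement that fails is \eqref{minors}, since
$\av{\cof F}\ne0=\cof\av F$. This relation must therefore be part of the notion
of solution.

\begin{thebibliography}{99}

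\bibitem{Ball77}
J.~M. Ball, \emph{Convexity conditions and existence theorems in nonlinear
elasticity}, Arch. Ration. Mech. Anal. \textbf{63} (1977), 337--403.

\bibitem{BDS11}
Y.~Brenier, C.~De Lellis and L.~Sz\'ekelyhidi, Jr., \emph{Weak-strong
uniqueness for measure-valued solutions}, Comm. Math. Phys. \textbf{305}
(2011), 351--361.

\bibitem{CGT18}
C.~Christoforou, M.~Galanopoulou and A.~E. Tzavaras, \emph{A symmetrizable
extension of polyconvex thermoelasticity and applications to zero-viscosity
limits and weak-strong uniqueness}, Comm. Partial Differential Equations
\textbf{43} (2018), 1019--1050.

\bibitem{CGT19}
C.~Christoforou, M.~Galanopoulou and A.~E. Tzavaras, \emph{Measure-valued
solutions for the equations of polyconvex adiabatic thermoelasticity}, Discrete
Contin. Dyn. Syst. \textbf{39} (2019), 6175--6206; arXiv:1808.08382.

\bibitem{CT18}
C.~Christoforou and A.~E. Tzavaras, \emph{Relative entropy for
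hyperbolic-parabolic systems and application to the constitutive theory of
thermoviscoelasticity}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 1--52.

\bibitem{Daf79}
C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch.
Ration. Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{Daf86}
C.~M. Dafermos, \emph{Quasilinear hyperbolic systems with involutions}, Arch.
Ration. Mech. Anal. \textbf{94} (1986), 373--389.

\bibitem{DST01}
S.~Demoulini, D.~M.~A. Stuart and A.~E. Tzavaras, \emph{A variational
approximation scheme for three-dimensional elastodynamics with polyconvex
energy}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 325--344.

\bibitem{DST12}
S.~Demoulini, D.~M.~A. Stuart and A.~E. Tzavaras, \emph{Weak-strong uniqueness
of dissipative measure-valued solutions for polyconvex elastodynamics}, Arch.
Ration. Mech. Anal. \textbf{205} (2012), 927--961.

\bibitem{DiP79}
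R.~J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws},
Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{DiP85}
R.~J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch.
Ration. Mech. Anal. \textbf{88} (1985), 223--270.

\bibitem{FN12}
E.~Feireisl and A.~Novotn\'y, \emph{Weak-strong uniqueness property for the
full Navier--Stokes--Fourier system}, Arch. Ration. Mech. Anal. \textbf{204}
(2012), 683--706.

\bibitem{GKV21}
M.~Galanopoulou, K.~Koumatos and A.~Vikelis, \emph{Weak-strong uniqueness for
measure-valued solutions to the equations of quasiconvex adiabatic
thermoelasticity}, arXiv:2109.15151.

\bibitem{KS19}
K.~Koumatos and S.~Spirito, \emph{Quasiconvex elastodynamics: weak-strong
uniqueness for measure-valued solutions}, Comm. Pure Appl. Math. \textbf{72}
(2019), 1288--1320.

\bibitem{Qin98}
T.~Qin, \emph{Symmetrizing nonlinear elastodynamic system}, J. Elasticity
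\textbf{50} (1998), 245--252.

\end{thebibliography}

\end{document}
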